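\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DF}{\mathbf{D}_F}
\newcommand{\IF}{\mathcal{I}_F}
\newcommand{\gy}{\mathfrak{t}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Push-pull operators and height]{Surjectivity of push-pull operators and the height of the formal group law}
\author{Claude}
\date{Autonomous unpublished manuscript}
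\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split semisimple group with Borel subgroup $B$. Grothendieck \cite{Gr} and Demazure \cite{Dem} showed that the splitting principle for $G$-torsors in Chow theory is governed by the torsion index of $G$, the greatest common divisor of the intersection numbers of characteristic divisors on $G/B$. In $K$-theory there is no such obstruction, because $\chi(G/B,\mathcal{O})=1$. Calm\`es, Zainoulline and Zhong \cite{CZZ} put both facts into one algebraic framework. To a formal group law $F$ over a ring $R$ they attach the formal group algebra $S$, the formal affine Demazure algebra $\DF$ and, for each set $\Xi$ of simple roots, a push-pull operator
\[
C_\Xi\colon S\to S^{W_\Xi}.
\]
The splitting principle amounts to the surjectivity of this operator. It is known when the order of the Weyl group is invertible in $R$ \cite[Cor.~12.3]{CZZ}, or when the torsion index is (cf.\ \cite{CPZ}).

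The present paper decides surjectivity for every root datum, every ring and every formal group law. The answer compares the height of $F$ with the rank of non-toral subgroups. Let $K_\Xi$ be the compact form of the Levi subgroup attached to $\Xi$. For a prime $p$, let $m_p(\Xi)$ be the least rank of an elementary abelian $p$-subgroup of $K_\Xi$ that lies in no torus. By results of Borel and Steinberg, it is $2$, $3$ or $\infty$.

\begin{theo}\label{th:A}
Assume that $S$ is $\Sigma$-regular. The operator $C_\Xi$ is surjective if and only if the following condition holds.
\begin{itemize}
\item[$(*)_\Xi$] For every prime $p$ with $m_p(\Xi)<\infty$ and every maximal ideal $\mathfrak m$ of $R$ containing $p$, the height of $F$ over $R/\mathfrak m$ is less than $m_p(\Xi)$.
\end{itemize}
For the set $\Pi$ of all simple roots, $(*)_\Pi$ holds if and only if $S$ is a projective $\DF$-module. If $R$ is regular of finite Krull dimension, it holds if and only if $\DF$ has finite left global dimension.
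\end{theo}

The main new case is height two. Formal groups of elliptic curves have height at most two, and $m_p\geq3$ for simply connected groups. So, for a simply connected group, the push-pull operators of every elliptic theory are surjective with no prime inverted. This includes $E_8$ and the spin groups at supersingular points of characteristic $2$. At height three, surjectivity fails at every torsion prime.

In universal terms, let $\gy_\Xi$ be the ideal of the Lazard ring $\LL$ generated by the push-forwards of products of characteristic divisors on the flag variety of $K_\Xi$. Its part of degree zero is generated by the torsion index. Let $I(p,m)=(p,v_1,\dots,v_{m-1})$ be the prime ideal defining laws of height at least $m$ in characteristic $p$.

\begin{theo}\label{th:B}
The radical of $\gy_\Xi$ is the intersection of the ideals $I(p,m_p(\Xi))$ over the primes $p$ with $m_p(\Xi)<\infty$.
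\end{theo}

For a smooth projective variety $X$, let $I(X)\subseteq\LL$ be the ideal generated by the classes of smooth projective varieties mapping to $X$.

\begin{theo}\label{th:C}
Let $X$ be the variety of Borel subgroups of a semisimple group of inner type over a field of characteristic zero. Then $I(X)\subseteq I(p,2)$ if and only if $p$ divides the exponent of some Tits algebra of the group. Otherwise, every genus attached to a formal group law of height two over a field of characteristic $p$ is nonzero on some smooth projective variety mapping to $X$.
\end{theo}

Several special cases are close to earlier work. The ideal $I(X)$ is known for varieties whose upper motive is a Rost motive, see \cite{VY} and \cite{Ya}. The Morava $K$-theory of orthogonal and spin groups is computed in \cite{GLPS}. Sechin and Semenov \cite{SS} related the complete splitting of the $K(2)$-motive of $X$ to the vanishing of the Rost invariant; Theorem~\ref{th:C} places no condition on that invariant. Our proofs do not distinguish Dynkin types. The obstruction is the fixed point argument of Conner and Floyd \cite{CF}, in the form given to it by \cite{HKR}. At height two we combine Looijenga's theorem \cite{Lo}, extended to positive characteristic by Davis \cite{Da} and Rains \cite{Ra}, with Hochster's direct summand theorem \cite{Ho}.

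These results fall short of computing $\gy_\Xi$ itself: we determine only its radical. They also leave open the problem of a positive multiplication rule for Schubert classes in oriented theories.

\medskip

Section~\ref{sec:gysin} fixes notation and introduces $\gy_\Xi$. Section~\ref{sec:hom} relates surjectivity to the homological properties of $\DF$. Section~\ref{sec:ss} treats height two, and Section~\ref{sec:nontoral} constructs the obstruction. Theorems~\ref{th:A} and~\ref{th:B} are proved in Section~\ref{sec:crit}, and Theorem~\ref{th:C} in Section~\ref{sec:geom}.

\section{Push-pull operators and the Gysin ideal}\label{sec:gysin}

We first recall the objects of \cite{CPZ} and \cite{CZZ}, and reduce surjectivity to a question about one ideal of $\LL$.

\medskip

Let $(\Lambda,\Sigma)$ be a reduced semisimple root datum of rank $r$, with simple roots $\Pi$ and Weyl group $W$. Let $F$ be a one-dimensional commutative formal group law over a commutative ring $R$. The formal group algebra $S=R[[\Lambda]]_F$ is topologically generated by elements $x_\la$, $\la\in\Lambda$, with $x_0=0$ and $x_{\la+\mu}=F(x_\la,x_\mu)$. It is a power series ring in $r$ variables. We write $\epsilon\colon S\to R$ for the augmentation and $\IF$ for its kernel, so that $\IF/\IF^2=\Lambda\otimes R$.

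The algebra $S$ is \emph{$\Sigma$-regular} if no $x_\al$, $\al\in\Sigma$, is a zero divisor. This holds over $\LL$, and over any field over which $F$ has finite height. For such $S$, put $Q=S[1/x_\al\mid\al\in\Sigma]$. The twisted group algebra $Q_W$ has $Q$-basis $(\de_w)_{w\in W}$ and acts on $Q$ by $(q\de_w)\cdot q'=q\,w(q')$. The algebra $\DF\subseteq Q_W$ is generated by $S$ and the elements $X_\al=x_\al^{-1}(1-\de_{s_\al})$. It preserves $S\subseteq Q$, and it is a free left $S$-module of rank $|W|$.

For $\Xi\subseteq\Pi$, with root subsystem $\Sigma_\Xi$ and Weyl group $W_\Xi$, put
\[
x_\Xi=\prod_{\al\in\Sigma_\Xi^-}x_\al,\qquad
Y_\Xi=\sum_{w\in W_\Xi}\de_w\tfrac1{x_\Xi},\qquad
C_\Xi(f)=Y_\Xi\cdot f.
\]
We have $Y_\Xi\in\DF$ and $C_\Xi(S)\subseteq S^{W_\Xi}$ by \cite[Lemma~10.12, Cor.~12.1]{CZZ}. The operator $C_\Xi$ is $S^{W_\Xi}$-linear. Clearing denominators gives
\begin{equation}\label{eq:cleared}
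x_\Xi\, C_\Xi(f)=\sum_{w\in W_\Xi}\frac{x_\Xi}{w(x_\Xi)}\,w(f).
\end{equation}
Each coefficient on the right is a product of units $x_{-\al}/x_\al$, which are universal power series in the $x_\al$. Hence $C_\Xi$ commutes with the maps between $\Sigma$-regular algebras induced by a change of coefficient ring. It also commutes with those induced by $W_\Xi$-equivariant maps of lattices that are the identity on $\Sigma_\Xi$.

\begin{defi}
The \emph{Gysin ideal} $\gy_\Xi\subseteq\LL$ is generated by the elements
\[
\epsilon\, C_\Xi(x_{\la_1}\cdots x_{\la_j}),\qquad j\geq0,\quad\la_i\in\Lambda,
\]
computed for the universal formal group law.
\end{defi}

The displayed element is homogeneous of dimension $|\Sigma_\Xi^+|-j$. By the push-forward formula of \cite{BE}, it is the direct image in cobordism of a product of first Chern classes of homogeneous line bundles on the flag variety of $K_\Xi$.

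\begin{lem}\label{lem:ideal}
If $S$ is $\Sigma$-regular, then $\epsilon C_\Xi(S)=\gy_\Xi R$. The operator $C_\Xi$ is surjective if and only if $\gy_\Xi R=R$.
\end{lem}

\begin{proof}
By the twisted Leibniz rule, $X_\al\cdot\IF^{j+1}\subseteq\IF^j$. Since $Y_\Xi\in\DF$, the $R$-linear map $\epsilon C_\Xi$ kills some power $\IF^M$. The module $S/\IF^M$ is spanned by monomials in the $x_\la$, so the first claim follows by base change from $\LL$.

If $C_\Xi$ is surjective, then $1\in\epsilon C_\Xi(S)$. Conversely, let $u=C_\Xi(f)$ satisfy $\epsilon(u)=1$. Then $u$ is a $W_\Xi$-invariant unit of $S$, and $g=C_\Xi(gu^{-1}f)$ for all $g\in S^{W_\Xi}$.
\end{proof}

\begin{lem}\label{lem:height}
Let $F$ have finite height $n$ over a field $k$ of characteristic $p$. Whether $\gy_\Xi k=k$ depends only on $p$ and $n$.
\end{lem}

\begin{proof}
The condition is unchanged by field extensions. Two laws of the same height over an algebraically closed field are isomorphic \cite{La}. An isomorphism $h$ identifies their formal group algebras $W$-equivariantly, by $x'_\la\mapsto h(x_\la)$. As $h(x_\al)/x_\al$ is a unit, the two push-pull operators differ by precomposition with multiplication by a unit. They therefore have the same image.
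\end{proof}

Let $\pi_\Xi$ be the torsion subgroup of $\Lambda^\vee/\Z\Xi^\vee$. It is the fundamental group of the derived group of $K_\Xi$. The torsion primes of the irreducible root systems are
\begin{itemize}
\item $2$ for $B_l$ $(l\geq3)$, $D_l$ $(l\geq4)$ and $G_2$;
\item $2,3$ for $F_4$, $E_6$ and $E_7$;
\item $2,3,5$ for $E_8$.
\end{itemize}
Types $A$ and $C$ have none. The results of Borel \cite{Bo} and Steinberg \cite[\S2]{St} state that
\begin{equation}\label{eq:mp}
m_p(\Xi)=\begin{cases}
2&\text{if $p$ divides $|\pi_\Xi|$},\\
3&\text{if $p\nmid|\pi_\Xi|$ and $p$ is a torsion prime of a component of $\Sigma_\Xi$},\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}

The next lemma restates the two classical cases.

\begin{lem}\label{lem:classical}
\begin{enumerate}
\item[(a)] The ideal $\gy_\Xi$ contains a positive integer all of whose prime divisors $p$ satisfy $m_p(\Xi)<\infty$.
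\item[(b)] If $F$ has height one over a field $k$, then $\gy_\Xi k=k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The generators with $j=|\Sigma_\Xi^+|$ are integers, so they can be computed with the additive law. Their greatest common divisor is the torsion index of the root datum $(\Lambda,\Sigma_\Xi)$. By \cite{Dem}, its prime divisors are the primes in the first two lines of \eqref{eq:mp}.

(b) By Lemma~\ref{lem:height} we may take the multiplicative law, with $x_\la=1-e^\la$. Weyl's denominator formula then reads $C_\Xi(1)=1$.
\end{proof}

\section{Projectivity and global dimension}\label{sec:hom}

Here we show that a preimage of $1$ under $C_\Pi$ can be used to average over $W$, even when $|W|$ is zero in $R$. The algebra $S$ is assumed to be $\Sigma$-regular.

\medskip

Let $M$ and $M'$ be left $\DF$-modules that are finitely generated and projective over $S$. Their localizations at the $x_\al$ are $Q_W$-modules. So is the module of $Q$-linear maps between these localizations, with $\de_w*\varphi=\de_w\varphi\de_w^{-1}$.

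\begin{lem}\label{lem:homstable}
The submodule $\Hom_S(M,M')$ is stable under $\DF$.
\end{lem}

\begin{proof}
Write $\de=\de_{s_\al}$. From $\varphi-\de\varphi\de=(1-\de)\varphi+\de\varphi(1-\de)$ and $1-\de=x_\al X_\al$ we obtain
\[
X_\al*\varphi=X_\al\,\varphi+\tfrac{x_{-\al}}{x_\al}\,\de\,\varphi\,X_\al.
\]
The left side is $Q$-linear, and the right side maps $M$ into $M'$.
\end{proof}

\begin{prop}\label{prop:hom}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The operator $C_\Pi$ is surjective.
\item[(b)] Every left $\DF$-module that is finitely generated and projective over $S$ is projective over $\DF$.
\item[(c)] The $\DF$-module $S$ is projective.
\item[(d)] The $\DF$-module $S$ has finite projective dimension.
\end{enumerate}
If $R$ is regular of finite Krull dimension, they hold if and only if $\DF$ has finite left global dimension.
\end{prop}

\begin{proof}
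(a)$\Rightarrow$(b). Choose $f$ with $C_\Pi(f)=1$. Let $\pi\colon\DF^{\oplus a}\to M$ be a surjection of $\DF$-modules, and let $\sigma$ be an $S$-linear section. By Lemma~\ref{lem:homstable}, $\sigma'=Y_\Pi*(f\sigma)$ is an $S$-linear map $M\to\DF^{\oplus a}$. It commutes with $W$, because $\de_wY_\Pi=Y_\Pi$. Its localization is thus $Q_W$-linear, so $\sigma'$ is $\DF$-linear. Finally,
\[
\pi\sigma'=Y_\Pi*(f\,\mathrm{id})=C_\Pi(f)\,\mathrm{id}=\mathrm{id}.
\]

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear.

(d)$\Rightarrow$(c). By \cite[Theorem~10.13]{CZZ}, the coinduced module $\Hom_S(\DF,S)$ is free of rank one over $\DF$. As $\DF$ is finite over $S$, every free $\DF$-module has the form $P=\Hom_S(\DF,N)$ with $N$ free over $S$. Since $\DF$ is also free over $S$, we get
\[
\Ext^i_{\DF}(S,P)=\Ext^i_S(S,N)=0\qquad\text{for } i>0.
\]
A module of finite projective dimension $d$ has nonzero $\Ext^d$ into some free module. Hence the projective dimension of $S$ is zero.

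(c)$\Rightarrow$(a). The surjection $\DF\to S$, $z\mapsto z\cdot1$, has a $\DF$-linear section. The image $z$ of $1$ satisfies $z\cdot1=1$ and $\de_wz=z$ for all $w$. The latter gives $z=\sum_w w(q)\de_w$ for some $q\in Q$. By \cite[Cor.~10.4]{CZZ}, all coefficients of $x_\Pi z$ lie in $S$. So $f=x_\Pi q$ lies in $S$, and $C_\Pi(f)=z\cdot1=1$.

Suppose that $R$ is regular of finite dimension. Then $S$ is regular of some finite dimension $d$, and $\DF$ is left noetherian. A $d$-th syzygy of a finitely generated $\DF$-module is projective over $S$, so (b) bounds the global dimension by $d$. Conversely, finite global dimension implies (d).
\end{proof}

\section{Formal group laws of height two}\label{sec:ss}

In this section we realize $S$ as a completed local ring of an abelian variety, and prove surjectivity by splitting off the ring of invariants.

\medskip

Let $E$ be an elliptic curve over an algebraically closed field $k$ of characteristic $p$, and let $F$ be its formal group law for a local parameter $x$ at the origin. Assume for now that $\Sigma$ is irreducible and that $\Lambda$ is its weight lattice. The group $W$ acts faithfully on
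\[
A=\Hom(\Lambda,E)=E\otimes\Z\Sigma^\vee.
\]
We use two known theorems. The first is due to Looijenga \cite{Lo} over $\mathbb{C}$; for arbitrary characteristic see \cite{Da} and \cite{Ra}. The second is proved in \cite{Ho}.

\begin{theo}\label{th:loo}
The quotient $A/W$ is a weighted projective space.
\end{theo}

\begin{theo}\label{th:hoch}
A regular noetherian ring containing a field is a direct summand, as a module, of each of its module-finite extension rings.
\end{theo}

Put $\mathcal O=\mathcal{O}_{A,0}$. Each $\la\in\Lambda$ defines a homomorphism $A\to E$. Setting $x_\la=\la^*(x)$ identifies the completion of $\mathcal O$ with $S$. The origin is fixed by $W$, so $\mathcal O^W$ is a local ring of $A/W$ and $\mathcal O$ is finite over it.

\begin{lem}\label{lem:summand}
There is an $\mathcal O^W$-linear map $\varphi\colon\mathcal O\to\mathcal O^W$ with $\varphi(1)=1$.
\end{lem}

\begin{proof}
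By Theorem~\ref{th:loo}, $\mathcal O^W$ is a localization of the degree zero part of a graded ring $k[t_0,\dots,t_r][t_i^{-1}]$. Localize the whole graded ring at the same multiplicative set. This gives a regular domain $P$ with an $\mathcal O^W$-linear retraction $P\to\mathcal O^W$.

The map $P\to P\otimes_{\mathcal O^W}\mathcal O$ is finite and surjective on spectra. It is injective because $P$ is reduced. Theorem~\ref{th:hoch} provides a $P$-linear retraction, and we let $\varphi$ be the composite
\[
\mathcal O\to P\otimes_{\mathcal O^W}\mathcal O\to P\to\mathcal O^W.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:different}
Every $\mathcal O^W$-linear map $\varphi\colon\mathcal O\to\mathcal O^W$ has the form $b\mapsto C_\Pi(fb)$ for some $f\in\mathcal O$.
\end{lem}

\begin{proof}
The fraction field of $\mathcal O$ is Galois over that of $\mathcal O^W$, with group $W$. Its trace form is non-degenerate, so there is a rational function $q$ such that $\varphi(b)=\sum_w w(qb)$. We must show that $x_\Pi q\in\mathcal O$.

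Consider the operators $T=\sum_w q_w\de_w$, with rational functions $q_w$, that map $\mathcal O$ into itself. If $T$ is one of them and $b\in\mathcal O$, $v\in W$, then so is
\[
Tb-v(b)T=\sum_w q_w\,\big(w(b)-v(b)\big)\de_w.
\]
Choose $b_v\in\mathcal O$ for each $v\neq e$, and apply these operations to $\varphi$ in turn. Only the coefficient of $\de_e$ survives, and we find
\[
q\prod_{v\neq e}\big(b_v-v(b_v)\big)\in\mathcal O.
\]
Thus $q\prod_{v\neq e}J_v\subseteq\mathcal O$, where $J_v$ is the ideal generated by all $b-v(b)$.

The ideal $J_v$ defines the kernel of $v-1$ on $A$ near the origin. The codimension of this kernel is the rank of $v-1$ on $\Lambda$, because multiplication by any nonzero integer is finite on $E$. So $J_v$ has height at least two unless $v$ is a reflection.

Let $v=s_\al$ with $\al\in\Sigma^-$. As $\Lambda$ is the weight lattice, there is $\la\in\Lambda$ with $\al^\vee(\la)=1$. Then $J_v$ contains
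\[
x_\la-x_{\la-\al}=F(x_{\la-\al},x_\al)-x_{\la-\al}.
\]
This element is $x_\al$ times a unit of $S$, so $x_\al\in J_v$ by faithful flatness of the completion.

Consequently, $x_\Pi q$ multiplies into $\mathcal O$ an ideal that is contained in no prime of height one. Since $\mathcal O$ is normal, $x_\Pi q\in\mathcal O$.
\end{proof}

We now return to an arbitrary root datum and an arbitrary $\Xi\subseteq\Pi$.

\begin{prop}\label{prop:two}
Let $F$ have height two over a field $k$ of characteristic $p$. If $p$ does not divide $|\pi_\Xi|$, then $\gy_\Xi k=k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:height}, we may assume that $k$ is algebraically closed and that $F$ comes from a supersingular elliptic curve.

If the root datum is irreducible and simply connected and $\Xi=\Pi$, then Lemmas~\ref{lem:summand} and~\ref{lem:different} give $f\in S$ with $C_\Pi(f)=1$. For a product of such data, take the product of these elements.

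In general, let $\Lambda'$ be the weight lattice of $\Sigma_\Xi$, and put $S'=k[[\Lambda']]_F$. The restriction map $\Lambda\to\Lambda'$ is $W_\Xi$-equivariant, and its cokernel has order $|\pi_\Xi|$. So $\Lambda\otimes k\to\Lambda'\otimes k$ is onto, and hence so is the map of complete local rings $S\to S'$. By \eqref{eq:cleared}, this map commutes with $C_\Xi$. By the previous paragraph there is $f'\in S'$ with $C_\Xi(f')=1$. Any lift $f\in S$ satisfies $\epsilon C_\Xi(f)=1$.
\end{proof}

\section{The obstruction from non-toral subgroups}\label{sec:nontoral}

We now show that a non-toral subgroup of rank $m$ prevents surjectivity from height $m$ on.

\begin{prop}\label{prop:obstruction}
If $m=m_p(\Xi)$ is finite, then $\gy_\Xi\subseteq I(p,m)$.
\end{prop}

\begin{proof}
The universal law has height $m$ over the fraction field of $\LL/I(p,m)$. By Lemma~\ref{lem:height}, it suffices to show that $\gy_\Xi$ maps to zero for one law of height $m$ over $\mathbb{F}_p$. Let $\mathcal E$ be the Morava $E$-theory of such a law, oriented in degree zero. Its coefficient ring $\mathcal E^0=\Z_p[[u_1,\dots,u_{m-1}]]$ is local, and we must show that no generator of $\gy_\Xi$ becomes a unit in it.

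Let $T$ be a maximal torus of $K_\Xi$, and put $M=K_\Xi/T$. Choose a non-toral subgroup $V\simeq(\Z/p)^m$ of $K_\Xi$. It has no fixed point on $M$. A generator of $\gy_\Xi$ maps to
\[
t=\int_M c_1(L_1)\cdots c_1(L_j)\in\mathcal E^0,
\]
where the line bundles $L_i$ are $K_\Xi$-equivariant. The same integral in Borel equivariant cohomology is an element $t_V$ of the local ring
\[
\mathcal E^0(BV)=\mathcal E^0[[y_1,\dots,y_m]]/\big([p](y_1),\dots,[p](y_m)\big),
\]
and its augmentation is $t$.

Let $e\in\mathcal E^0(BV)$ be the product of the Euler classes of all nontrivial characters of $V$. Cover $M$ by finitely many invariant open sets, each admitting an equivariant map to an orbit $V/V'$ with $V'\neq V$. Some nontrivial character is trivial on $V'$, so $e$ vanishes in the equivariant cohomology of each of these sets. Therefore some power $e^a$ vanishes on $M$, and the projection formula gives $e^at_V=0$.

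Suppose that $t$ is a unit. Then so is $t_V$, and $e$ is nilpotent. On the other hand, the $p$-torsion points of the formal group over an algebraic closure of the fraction field of $\mathcal E^0$ form a group $(\Z/p)^m$. Sending $y_1,\dots,y_m$ to a basis of this group defines a homomorphism from $\mathcal E^0(BV)$ to a field. It takes each factor of $e$ to a nonzero torsion point, so $e$ is not nilpotent. This is a contradiction.
\end{proof}

\section{The surjectivity criterion}\label{sec:crit}

We can now prove the first two theorems and apply them to the relative push-pull operators.

\begin{proof}[Proof of Theorem~\ref{th:B}]
One inclusion is Proposition~\ref{prop:obstruction}. For the other, let $\mathfrak p$ be a prime ideal containing $\gy_\Xi$. By Lemma~\ref{lem:classical}(a), its residue field has characteristic $p>0$ with $m_p(\Xi)<\infty$. Let $n\leq\infty$ be the height of the universal law over this field. Lemma~\ref{lem:classical}(b) gives $n\geq2$. If $m_p(\Xi)=3$, then $p$ does not divide $|\pi_\Xi|$, and Proposition~\ref{prop:two} gives $n\geq3$. By \eqref{eq:mp} we thus have $n\geq m_p(\Xi)$, that is, $\mathfrak p\supseteq I(p,m_p(\Xi))$.
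\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Lemma~\ref{lem:ideal}, $C_\Xi$ is surjective if and only if no maximal ideal of $R$ pulls back to a prime of $\LL$ containing $\gy_\Xi$. By Theorem~\ref{th:B}, this is $(*)_\Xi$. The remaining statements are Proposition~\ref{prop:hom}.
\end{proof}

For $\Xi'\subseteq\Xi$, the relative operator $C_{\Xi/\Xi'}\colon Q^{W_{\Xi'}}\to Q^{W_\Xi}$ satisfies $C_{\Xi/\Xi'}\circ C_{\Xi'}=C_\Xi$ by \cite[Lemma~5.7]{CZZ}.

\begin{cor}\label{cor:relative}
If $S$ is $\Sigma$-regular and $(*)_\Xi$ holds, then $C_{\Xi/\Xi'}(S^{W_{\Xi'}})=S^{W_\Xi}$ for all $\Xi'\subseteq\Xi$.
\end{cor}

\begin{proof}
The group $\pi_{\Xi'}$ embeds in $\pi_\Xi$, and a torsion prime of a subdiagram is a torsion prime of the diagram. So $m_p(\Xi')\geq m_p(\Xi)$, and $(*)_{\Xi'}$ holds. Therefore
\[
C_{\Xi/\Xi'}(S^{W_{\Xi'}})=C_{\Xi/\Xi'}C_{\Xi'}(S)=C_\Xi(S)=S^{W_\Xi}.\qedhere
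\]
\end{proof}

\begin{example}
Let $F$ be the law of the universal Weierstrass elliptic curve over
\[
R=\Z[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}].
\]
All heights are at most two, and height two occurs at every prime. So $C_\Pi$ is surjective if and only if the root datum is simply connected. In that case all the operators $C_{\Xi/\Xi'}$ are surjective, and $\DF$ has finite global dimension.
\end{example}

\begin{example}
Consider the hyperbolic law $F_h(x,y)=\frac{x+y-\mu_1xy}{1+\mu_2xy}$. Over an algebraically closed field, write $\mu_1=\epsilon_1+\epsilon_2$ and $\mu_2=-\epsilon_1\epsilon_2$. The substitution $x\mapsto x/(1-\epsilon_2x)$ transforms $F_h$ into $x+y-(\epsilon_1-\epsilon_2)xy$. In positive characteristic the height is therefore $1$ if $\mu_1^2+4\mu_2\neq0$, and $\infty$ otherwise. Hence $C_\Pi$ is surjective if and only if $\mu_1^2+4\mu_2$ and the torsion index generate the unit ideal.
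\end{example}

\section{Twisted flag varieties}\label{sec:geom}

This last section transfers the criterion to varieties over a field $k$ of characteristic zero. We use algebraic cobordism, with $\Omega^*(k)=\LL$, and the generalized degree formula of \cite[\S4.4]{LM}. That formula has the following two consequences for smooth projective varieties.

\begin{itemize}
\item If $Z'\to Z$ is birational, then $[Z']-[Z]$ lies in the ideal generated by the classes of varieties of dimension less than $\dim Z$ mapping to $Z$.
\item The ideal $I(Y)$ is generated by the classes of varieties of dimension at most $\dim Y$ mapping to $Y$.
\end{itemize}

We also use that $I(p,\infty)=(p,v_1,v_2,\dots)$ consists of the classes all of whose Chern numbers are divisible by $p$. The next lemma is a standard application of these facts.

\begin{lem}\label{lem:brauer}
Let $X$ be smooth, projective and geometrically irreducible. If a class of order $p$ in $\Br(k)$ vanishes in $\Br(X)$, then $I(X)\subseteq I(p,2)$.
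\end{lem}

\begin{proof}
Extending $k$ can only enlarge $I(X)$. After passing to the function field of a generalized Severi--Brauer variety, we may therefore assume that the class has index $p$. Let $Y$ be its Severi--Brauer variety of dimension $p-1$. All closed points of a variety mapping to $Y$ have degree divisible by $p$, and hence so do its Chern numbers. Thus $I(Y)$ is generated by elements of $I(p,\infty)$ of dimension at most $p-1$. These lie in $I(p,2)$.

Let $Z$ be an irreducible smooth projective variety mapping to $X$. We prove that $[Z]\in I(Y)$ by induction on $\dim Z$. The function field of $Z$ splits the class, so there is a birational morphism $Z'\to Z$ from a smooth projective variety that maps to $Y$. Then $[Z']\in I(Y)$, and $[Z']-[Z]\in I(Y)$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $\Lambda_w$ be the weight lattice, which is the Picard group of $X$ over an algebraic closure. Since the group is of inner type, there is an exact sequence
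\[
0\to\Pic(X)\to\Lambda_w\to\Br(k)\to\Br(X).
\]
The middle map sends a weight to the class of its Tits algebra, and it kills the root lattice \cite{MT}. If $p$ divides the exponent of a Tits algebra, then Lemma~\ref{lem:brauer} gives $I(X)\subseteq I(p,2)$.

Otherwise, consider the root datum with $\Lambda=\Pic(X)$. For it, $|\pi_\Pi|=[\Lambda_w:\Lambda]$ is prime to $p$. Every generator of $\gy_\Pi$ is the push-forward of a product of Chern classes of line bundles defined on $X$, because this push-forward can be computed over a splitting field. So $\gy_\Pi\subseteq I(X)$.

By Proposition~\ref{prop:two}, a homomorphism from $\LL$ to a field of characteristic $p$ that classifies a law of height two does not kill $\gy_\Pi$. It is therefore nonzero on the class of some variety mapping to $X$. Such a homomorphism kills $I(p,2)$, so $I(X)\not\subseteq I(p,2)$.
\end{proof}

\begin{rem}
The variety $X$ maps to every projective homogeneous variety of the same group. So the last assertion of Theorem~\ref{th:C} holds for all of them. In types $G_2$, $F_4$ and $E_8$ it holds at every prime, since all Tits algebras are trivial.
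\end{rem}

\end{document}
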